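\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\tm}{\tau_{\max}}

\begin{document}

\begin{center}
{\Large\bf The post-collision volume of localized shocks}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the spacetime volume to the future of two localized shockwaves that collide inside a Rindler-AdS black hole. A quantum circuit model predicts four regimes for this volume. The gravitational evidence has so far relied on an ansatz for the post-collision metric, which fails for strong collisions. We derive all four regimes from Einstein's equations, in every dimension and at any impact parameter, with matching upper and lower bounds and with the leading coefficients. Once the butterfly cones overlap, the coefficient is the volume of a collision of plane waves, which we evaluate in three and four bulk dimensions. Between two point sources in planar BTZ we find an exact formula that holds at any energy. The argument extends to shocks on the horizon of a black brane.
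\end{abstract}

\tableofcontents

\section{Introduction}

Two holographic CFTs in the thermofield double state are dual to a black hole with two exteriors \cite{Mal}. Signals released from opposite boundaries can collide behind the horizon, even though the theories are not coupled \cite{MW}. Zhao proposed to describe this collision as the overlap of two perturbations growing through a shared quantum circuit \cite{Zhao}. Gates in the overlap that neither perturbation has affected are called healthy. Their number should be proportional to the spacetime volume of the post-collision region. For spherically symmetric shocks this region is known exactly, and the proposal has been examined in detail \cite{Zhao,HSZ,HLQZ}.

Haehl and Zhao extended the proposal to localized shocks \cite{HZ}. At each transverse position they found four regimes: the number of healthy gates grows linearly, stays constant, decreases linearly, and finally becomes exponentially small. In gravity they computed the first regime without backreaction. For the others they obtained an approximate upper bound from a focusing argument and an ansatz for the metric. The ansatz solves Einstein's equations only up to terms of order $h_1h_2$, the product of the shifts across the shocks. It therefore does not control the last regime, which they later related to black hole formation \cite{HZ2}. We know of no lower bound that includes backreaction, and of no controlled calculation of the last regime.

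In this paper we derive the four regimes without an ansatz. Let $\Delta t$ be the overlap of the two causal cones at a given position, and $t_{*1},t_{*2}$ the local scrambling times. Following \cite{HZ}, consider
\begin{equation}\label{H}
H=e^{-\Delta t}+e^{-t_{*1}}+e^{-t_{*2}}+e^{\Delta t-t_{*1}-t_{*2}}\,.
\end{equation}
We show that, away from the sources, the post-collision volume per unit transverse area in $d+1$ bulk dimensions obeys
\begin{equation}
\V\simeq\frac1d\log\frac1H\quad(H\ll1)\,,\qquad\qquad \V\simeq\frac{C_d}{H}\quad(H\gg1)\,,
\end{equation}
and we identify $C_d$. The precise statement is in section \ref{sec:result}. The idea is to label each point by the longest geodesic that reaches it from the collision surface. In its own rest frame, such a geodesic sees nearly empty AdS if the shocks are weak, and nearly plane waves if they are strong. Stability of the initial value problem controls the first part of the geodesic, and the Raychaudhuri equation controls the rest.

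Several ingredients come from earlier work. The shock geometries are those of \cite{DtH,Sf,RSS,Ahn}. Yoshino and Rychkov used the outgoing shock fronts as a hypersurface on which everything is known, in order to find apparent horizons in flat space \cite{YR}. Yurtsever used stability to approximate collisions of almost plane waves by exactly plane ones \cite{Yur}. The plane wave solutions we need in four dimensions are due to Khan and Penrose \cite{KP} and Nutku and Halil \cite{NH}, and the two-particle solution in AdS$_3$ is due to Holst and Matschull \cite{HM}. We also use standard methods of Lorentzian comparison geometry \cite{TG,Har}.

Section \ref{sec:setup} reviews the circuit prediction, gives the initial data and states the result. Section \ref{sec:gravity} contains the derivation and the extension to black branes. We discuss what remains open in section \ref{sec:disc}. The technical steps are in four appendices.

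\subsubsection*{Conventions and terminology}
\begin{itemize}
\item The bulk dimension is $d+1\ge3$, and $n=d-1$ is the number of transverse directions. We set $\ell_{AdS}=1$, so Rindler-AdS has $\beta=2\pi$ and $v_B=1/n$.
\item The index $a=1,2$ labels the left and right perturbations, inserted at $(t_a,x_a)$. The distance on $\mathbb H_n$ is $|x-x_a|$.
\item $A\asymp B$ means that $A/B$ lies between two positive constants that depend only on $d$.
\item A causal curve is \emph{maximal} if no causal curve from the collision surface to its endpoint is longer.
\end{itemize}

\section{Localized shocks and their post-collision region}\label{sec:setup}

\subsection{Circuit analysis}

We recall the prediction of \cite{HZ}. The two causal cones overlap at $x$ for a time
\begin{equation}
\Delta t=-\log(u_0v_0)\,,\qquad u_0=e^{t_1+|x-x_1|}\,,\quad v_0=e^{t_2+|x-x_2|}\,.
\end{equation}
A perturbation of initial size $\delta S_a$, in a theory of central charge $c$, becomes large at $x$ after a further time
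\begin{equation}\label{tstar}
t_{*a}=\log\frac{c}{\delta S_a}+\Big(\frac1{v_B}-1\Big)|x-x_a|+O(1)\,.
\end{equation}
To leading order, the number of healthy gates at $x$ is then proportional to
\begin{equation}\label{circuit}
\max\big\{0,\ \min(\Delta t,\ t_{*1},\ t_{*2},\ t_{*1}+t_{*2}-\Delta t)\big\}\,.
\end{equation}
This differs from $\log(1+1/H)$ by a bounded amount.

\subsection{Initial data on the shock fronts}

Before they collide, the shocks are two null planes in AdS. We choose embedding coordinates $X=(U,V,Y)$, with $Y\in\mathbb R^{1,n}$ and $X\cdot X=-UV+Y\cdot Y=-1$, in which shock 1 is $U=0$ and shock 2 is $V=0$. They meet on the collision surface $\Sigma=\{(0,0,y)\}$, a copy of $\mathbb H_n$. Source $a$ crosses $\Sigma$ at $y_a$, and $\chi_a$ denotes the distance from $y$ to $y_a$.

For shocks on the horizon, $\Sigma$ is the bifurcation surface and $y=x$. Finite insertion times change this by an isometry. Appendix \ref{app:fronts} shows that the metric of $\Sigma$ then differs from $dx^2$, and $\chi_a$ from $|x-x_a|$, only by terms of order $e^{-\Delta t}$.

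Crossing shock 1 shifts $V$ by $2h_1(y)$, and crossing shock 2 shifts $U$ by $2h_2(y)$. The shifts decay at infinity and satisfy $(n-\nabla^2)h_a=\varrho_a$, where $\varrho_a\geq0$ is proportional to the energy density \cite{DtH,Sf,Ahn}. For $d\ge3$ we take $\varrho_a$ to be a smooth non-increasing function of $\chi_a$, supported in $\chi_a\le1$. For $d=2$ we take point sources with $y_1\ne y_2$.

Dropping the index $a$, the natural measure of the strength of a shock is
\begin{equation}\label{kappa}
\kappa\equiv h-h'\coth\chi=\frac1{\sinh^n\chi}\int_0^\chi\varrho\,\cosh\chi'\,\sinh^{n-1}\chi'\,d\chi'\,.
\end{equation}
This is a weighted average of $\varrho/n$ over a ball, so it is non-increasing. Integrating $(h/\cosh\chi)'=-\kappa\sinh\chi/\cosh^2\chi$ gives $0<h\le\kappa$. Outside the source,
\begin{equation}\label{sigma}
\kappa=\frac{\alpha}{\sinh^n\chi}\,,\qquad \sigma\equiv h\,g_\Sigma-\nabla\nabla h=\kappa\,(g_\Sigma-n\,d\chi^2)\,,
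\end{equation}
and $\kappa\simeq d\,h$ at large $\chi$. The amplitude is $\alpha_a\propto(\delta S_a/c)\,e^{-t_a}$. We fix the additive constants in \eqref{tstar} by
\begin{equation}\label{Hfact}
e^{-t_{*1}}=u_0\kappa_1\,,\qquad e^{-t_{*2}}=v_0\kappa_2\,,\qquad\text{so that}\qquad H=(v_0+\kappa_1)(u_0+\kappa_2)\,.
\end{equation}
Shocks on the horizon are the limit $u_0,v_0\to0$ at fixed $\alpha_a$.

The post-collision region is bounded in the past by the two outgoing fronts, $N=N_U\cup N_V$. Consider $N_U$, the part of shock 2 that has crossed shock 1. In the copy of AdS behind shock 1, the surface $\Sigma$ is the graph $(0,2h,y)$ with $h=h_1$. The null geodesics that leave it orthogonally towards $U>0$ are
\begin{equation}\label{gen}
V=2h+U(h'^2-h^2)\,,\qquad Y=y+U(\nabla h-hy)=(1-U\kappa)\,y+U\,\frac{\kappa-h}{\cosh\chi}\,y_1\,.
\end{equation}
Appendix \ref{app:fronts} shows that each of them stays on the boundary of the future of $\Sigma$ precisely until $U=1/\kappa_1$. Differentiating \eqref{gen} in $y$ gives the metric $q$ on the sections of the fronts:
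\begin{equation}\label{data}
q\big|_{N_U}=(1-U\sigma_1)^2\quad(U<1/\kappa_1)\,,\qquad q\big|_{N_V}=(1-V\sigma_2)^2\quad(V<1/\kappa_2)\,.
\end{equation}
Here $U,V$ are affine parameters with $g(\partial_U,\partial_V)=-\frac12$ on $\Sigma$. The torsion of $\Sigma$ vanishes, because the tangent to \eqref{gen} has constant $U$ component. The shocks carry no surface pressure or current, so the affine parameters and the torsion are continuous across them \cite{BI}. Hence \eqref{data} are exact characteristic data for the post-collision region. They are vacuum data wherever $\chi_1,\chi_2>1$.

Note that $\sigma$ is traceless away from the source. The geodesic generators acquire shear when they cross a shock, but their expansion does not jump. The jump used in \cite{HZ} belongs to a non-geodesic congruence. In $d=2$ even the shear vanishes, and each front simply ends on a crease where two null planes cross.

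\subsection{Volume of the post-collision region}\label{sec:result}

Let $\tilde F$ be a globally hyperbolic spacetime developing from $N$. For $d=2$ we use the explicit solution of appendix \ref{app:3d}. For $d\ge3$ we do not specify how the sources evolve. We only require that
\begin{enumerate}
\item $\tilde F$ is smooth and contains the maximal vacuum development of every vacuum part of $N$;
\item any matter obeys the strong energy condition, so that ${\rm Ric}(t,t)\ge d$ for unit timelike $t$.
\end{enumerate}
The maximal vacuum development alone meets both requirements. As in \cite{HZ}, the geometry before the collision ends at the Rindler `singularity' $uv=1$, where $u,v$ are the Kruskal coordinates of each region. The \emph{post-collision region} $F$ is $\tilde F$ minus the causal future of the points of $N$ that lie at or beyond this surface.

The coordinate $x$ has no given meaning inside $F$, so a volume density needs a definition. Let $\C$ be the geodesic that leaves $y\in\Sigma$ with velocity $e^\eta\partial_U+e^{-\eta}\partial_V$. Let $\tm$ be the proper time at which it leaves $F$ or stops being maximal. Almost every point of $F$ lies on exactly one such segment. Writing the volume element as $J\,d\tau\,d\eta\,dy$, we define
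\begin{equation}\label{Vdef}
\V(y)=\int_{-\infty}^\infty I(\eta)\,d\eta\,,\qquad I(\eta)=\int_0^{\tm}J\,d\tau\,.
\end{equation}
For homogeneous shocks these geodesics stay at fixed $x$, and $\V$ is the usual $dV/dx$.

\paragraph{Main result.} Let $m=\min(\chi_1,\chi_2,\Delta t,t_{*1},t_{*2})$, and let $\vartheta$ be the angle at $y$ between the directions to the two sources. The following statements hold uniformly in the energies, insertion times and impact parameter.
\begin{enumerate}
\item[(a)] There is a constant $m_0(d)$ such that $\V\asymp\log(1+1/H)$ whenever $m\ge m_0$.
\item[(b)] If $m\to\infty$ and $H\to0$, then $\V/\log(1/H)\to1/d$.
\item[(c)] If $m\to\infty$ and $H\to\infty$ at fixed $\vartheta$, then $H\V\to C_d(\vartheta)$. For $d\geq3$, $C_d$ is the volume per unit area of the interaction region of two unit impulsive plane waves. In the lowest dimensions,
\begin{equation}\label{Cd}
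C_2=\frac12\,,\qquad C_3(\vartheta)=\frac{3\,\Gamma(3/4)^4}{10\pi}-\frac{\cos2\vartheta}{15}\,.
\end{equation}
\end{enumerate}
The condition on $m$ says that $y$ is away from the sources, that the causal cones overlap there, and that the perturbations start out small. It places no limit on the strength of the collision.

\section{Gravity analysis}\label{sec:gravity}

\subsection{Estimates along one geodesic}

Fix $y$ and $\eta$. The geodesic $\C$ feels the shocks and the Rindler singularity through the boosted quantities
\begin{equation}
s_1=\kappa_1e^\eta\,,\quad s_2=\kappa_2e^{-\eta}\,,\quad z_1=v_0e^\eta\,,\quad z_2=u_0e^{-\eta}\,.
\end{equation}
By \eqref{Hfact}, there is an $\eta_0$ such that
\begin{equation}\label{eps}
\epsilon\equiv\max(s_1+z_1,\ s_2+z_2)=\sqrt H\,e^{|\eta-\eta_0|}\,.
\end{equation}
We boost to the rest frame of $\C$ and multiply all lengths by $E=\max(1,\epsilon)$. This replaces $\kappa_a$ by $s_a/E\le1$, the cosmological constant $\Lambda$ by $\Lambda/E^2$, and $I$ by $E^2I$. For $\chi_a\ge2$ every derivative of $\sigma_a$ is bounded by a constant times $\kappa_a$. Thus any sequence of configurations has a subsequence along which the rescaled data near $y$ converge smoothly. We use three facts to analyze such sequences.

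\paragraph{Location of the singularity.} For $m\geq m_0$, appendix \ref{app:fronts} shows that a generator of $N_U$
\begin{align}
&\text{lies before the singularity if}\quad U(v_0+\kappa_1)<1-O(e^{-m})\,,\label{before}\\
&\text{has passed it at}\quad U=4/v_0\quad\text{if}\quad\kappa_1\le v_0/32\,.\label{after}
\end{align}
The same holds for $N_V$ with the two shocks exchanged.

\paragraph{Stability.} Suppose that the data and $\Lambda$ converge smoothly, and that the limit has a smooth vacuum development containing a point with compact past $K$. Then the developments of the approximating data eventually contain a neighborhood of $K$, and their metrics converge smoothly there. This is the characteristic form of Cauchy stability, reviewed in appendix \ref{app:stab}.

\paragraph{Focusing.} A maximal geodesic has no focal points, so $J>0$ along it. The Raychaudhuri equation for $\theta=J'/J$ gives, before rescaling,
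\begin{equation}\label{ray}
(J^{1/d})''+J^{1/d}\le0\,.
\end{equation}
In particular $J^{1/d}$ is concave and lies below its tangent lines. If $\theta(\tau_0)<0$, integrating this bound gives
\begin{equation}\label{tail}
\int_{\tau_0}^{\tm}J\,d\tau\le\frac{J(\tau_0)}{|\theta(\tau_0)|}\,.
\end{equation}
This needs no knowledge of the geometry after $\tau_0$.

\paragraph{Passing to the limit.} Let $\tilde I\ge I$ be defined as in \eqref{Vdef}, but in $\tilde F$. Suppose that the rescaled data converge, with a globally hyperbolic limiting development $D$. Suppose also that the limiting geodesic either stops being maximal inside $D$, or has $\theta\to-\infty$ as it leaves $D$. We claim that
\begin{equation}\label{limit}
E^2\tilde I\to I_\infty<\infty\,,
\end{equation}
where $I_\infty$ is computed in $D$. The same then holds for $I$, provided every compact part of the limiting fronts eventually lies before the singularity.

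To see this, take $\tau_0$ smaller than the limiting $\tm$. The limiting geodesic is then the unique maximal curve to $\C(\tau_0)$ and has no focal point. By stability, $J$ and $J'$ converge on $[0,\tau_0]$. The approximating geodesics are eventually maximal up to $\tau_0$ as well. Otherwise longer normal geodesics would exist in a fixed compact set. A subsequence would converge to a maximal geodesic, hence to $\C$, and this contradicts the local injectivity of the normal exponential map. So $\liminf E^2\tilde I\ge I_\infty$.

For the opposite inequality, suppose first that the limiting geodesic stops being maximal inside $D$. Every slightly later point is reached by a strictly longer timelike curve, and this persists in the approximating metrics. If instead $\theta\to-\infty$, then $J$ eventually decreases and $J/|\theta|\to0$. The remainder \eqref{tail} is then arbitrarily small. This proves \eqref{limit}.

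\subsection{Weak shocks}

Let $\epsilon\to0$ and $m\to\infty$. The data converge to those of two null planes in empty AdS. The sources recede to infinity, and by \eqref{before} so do the ends of the generators. The limiting geodesic and its Jacobian are
\begin{equation}
U=V=\sin\tau\,,\qquad Y=y\cos\tau\,,\qquad J=\sin\tau\cos^n\tau\,.
\end{equation}
For $\tau<\pi/2$ the geodesic is maximal and its past is compact, and $\theta\to-\infty$ as $\tau\to\pi/2$. Hence \eqref{limit} gives
\begin{equation}\label{weak}
I\to\int_0^{\pi/2}\sin\tau\cos^n\tau\,d\tau=\frac1d\,.
\end{equation}

Now take any convergent sequence with $m\ge m_0$. By \eqref{before}, a piece of $N$ of fixed rescaled size around $y$ is vacuum and lies before the singularity. Local existence and stability give a time $\tau_0>0$ up to which $\C$ is maximal and $J,J'$ converge. It follows that
\begin{equation}\label{lower}
\liminf E^2I>0\,.
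\end{equation}
If $\epsilon$ stays bounded, \eqref{ray} then bounds $J$ at later times and forces it to vanish within a time $\pi$. So $I$ stays bounded too.

\subsection{Strong shocks}\label{sec:strong}

It remains to consider $\epsilon\to\infty$. Pass to a subsequence with $s_a/\epsilon\to\hat s_a$. The rescaled cosmological constant and all transverse gradients go to zero, and the data become those of two plane waves:
\begin{equation}\label{plane}
q=(1-US_1)^2\,,\qquad q=(1-VS_2)^2\,,\qquad S_a=\hat s_a\,(1-n\,e_ae_a^T)\,.
\end{equation}
Here $e_a$ is the unit vector pointing towards source $a$. There are three cases.

\begin{enumerate}
\item $\hat s_1=\hat s_2=0$. The limit is flat, and we may assume $z_1/\epsilon\to1$. By \eqref{after}, the generator through $y$ has passed the singularity at a rescaled $U$ that tends to 4. The geodesic $U=V=\tau$ is in the timelike future of that point at $\tau=5$. So it has left $F$ by then, and $\limsup\epsilon^2I\le\int_0^5\tau\,d\tau$.

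\item $(\hat s_1,\hat s_2)\ne0$ and $d\ge3$. The limit is a collision of plane waves, or a single plane wave. Appendix \ref{app:plane} shows that the geodesic either meets a focal point or has $\theta\to-\infty$ at the edge of the solution. So \eqref{limit} applies.

\item $(\hat s_1,\hat s_2)\ne0$ and $d=2$. Now $S_a=0$, and the geodesic is cut off by the creases. Appendix \ref{app:3d} shows that in $\tilde F$, with $s=\max(s_1,s_2)$,
\begin{equation}\label{cut3d}
\tm=\frac1s\big(1+O(1/s)\big)\,,\qquad \tilde I=\frac12\sin^2\tm\,.
\end{equation}
So \eqref{limit} holds again, with $D$ the flat region $U<1/\hat s_1$, $V<1/\hat s_2$.
\end{enumerate}
In each case $\epsilon^2I$ stays bounded.

\subsection{Post-collision region in all four regimes}

We have shown that no sequence with $m\ge m_0$ can have $E^2I\to0$ or $E^2I\to\infty$. Therefore
\begin{equation}\label{uniform}
I(\eta)\asymp\frac1{1+\epsilon^2}\,.
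\end{equation}
Statement (a) follows from \eqref{eps} and
\begin{equation}\label{integral}
\int_{-\infty}^\infty\frac{d\eta}{1+He^{2|\eta|}}=\log\Big(1+\frac1H\Big)\,.
\end{equation}

For (b), fix a small $\delta$. The window of rapidities with $\epsilon<\delta$ has length $\log(\delta^2/H)$. By \eqref{weak}, $I$ is as close to $1/d$ as we like throughout this window, once $\delta$ is small and $m$ is large. By \eqref{uniform}, the remaining rapidities contribute at most a constant times $\log(1+\delta^{-2})$. Dividing by $\log(1/H)$ gives (b).

This explains the first three regimes. The window is closed at each end either by the Rindler singularity or by a shock. If the singularity closes both ends, its length is $\Delta t$. If a shock closes one end, its length is a scrambling time. If shocks close both ends, its length is $t_{*1}+t_{*2}-\Delta t$. In particular, when all times and distances scale with $\log c$, the quantity $d\,\V$ equals the circuit prediction \eqref{circuit} up to $o(\log c)$.

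For (c), note that $H=\kappa_1\kappa_2+o(1)$ and $z_1/s_1=e^{-t_{*2}}/(\kappa_1\kappa_2)\to0$, and likewise $z_2/s_2\to0$. By \eqref{before}, the Rindler singularity drops out of the limit. Keep $\eta'=\eta-\eta_0$ fixed and rescale lengths by $\sqrt H$. The limit is then the solution with $\hat s_1=\hat s_2=1$, seen along its normal geodesic of rapidity $\eta'$. So $HI$ converges pointwise to the integrand of \eqref{Vdef} for that solution. By \eqref{uniform} it is dominated by a constant times $e^{-2|\eta'|}$, and the integral converges to the volume per unit area of the limiting solution.

For $d=2$ this is the flat square $0<U,V<1$, with volume $\frac12$. For $d=3$ it is the Nutku--Halil solution, whose volume we evaluate in appendix \ref{app:plane}. This gives \eqref{Cd} and completes the derivation.

\subsection{An exact result in planar BTZ}

For $d=2$ and shocks on the horizon, $h_a=\alpha_ae^{-|x-x_a|}$. Between the sources, appendix \ref{app:3d} shows that $\cot\tm=\max(s_1,s_2)$ exactly. Then $I=\frac12(1+\epsilon^2)^{-1}$, and \eqref{integral} gives
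\begin{equation}\label{exact}
\V(x)=\frac12\log\left(1+\frac{\sinh(x-x_1)\,\sinh(x_2-x)}{\alpha_1\alpha_2}\right)\,,\qquad x_1<x<x_2\,.
\end{equation}
This holds for all energies, on both sides of the threshold for black hole formation, and arbitrarily close to the sources.

Far from both sources and for $h_1h_2\gg1$, \eqref{exact} becomes $1/(8h_1h_2)$. The approximate upper bound of \cite{HZ} gives $1/(12h_1h_2)$, which is the value for homogeneous shocks. That estimate thus has the right exponent, but it is not an upper bound for the density \eqref{Vdef}.

\subsection{Comments on black branes}

The same argument applies to a black hole with a curvature singularity. Consider shocks on the horizon of the planar black brane with $d\geq3$,
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}f+r^2dx^2\,,\qquad f=r^2-r^{2-d}\,,
\end{equation}
with the same requirements on the sources and on $\tilde F$. Put $H=h_1h_2$ and $m=\min(\chi_1,\chi_2)$. Then (a) and (b) hold with $1/d$ replaced by $2/d^2$, and (c) holds with a different plane wave profile. Only two inputs have to be replaced.

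The first is the weak limit, which is now the interior of the brane. Since $d\tau^2\le dr^2/|f|$, the curves of constant $t$ and $x$ are the unique maximal geodesics. Their points have compact pasts, because $\int dr/(r\sqrt{-f})$ converges at the horizon. With $\eta=\frac d2t$ we have $J=\frac2d\,r^n\sqrt{-f}$. So $\theta\to-\infty$ as $r\to0$, and $I_\infty=\frac2d\int_0^1r^n\,dr=2/d^2$.

The second is the form of the fronts. A boost sets $h(y)=1$. As $\chi\to\infty$, the shift near $y$ then converges smoothly to $\exp(-d\,x^1/2v_B)$, with $v_B^2=d/2n$ \cite{RSS}. The limiting front is a level set of
\begin{equation}
t+\frac{x^1}{v_B}+\int\frac{dr}{f}\sqrt{1-\frac{f}{v_B^2r^2}}\,.
\end{equation}
This function has a null gradient and is smooth in the interior, up to the horizon on which the shift acts. Hence each point of the front is reached from $\Sigma$ only by its own generator, and there are no focal points. The past of such a point meets the horizon in a bounded range of $x$. Both properties therefore persist on compact parts of the actual front at large $\chi$.

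The data on $N_U$ thus depend on $U$ only through $h_1(y)U$, and in this variable they converge to
\begin{equation}
q=(r^2-f/v_B^2)\,(dx^1)^2+r^2dx_\perp^2\,.
\end{equation}
The area element decreases from 1 to 0 as the generators reach $r=0$, which takes a finite affine parameter. This is all that appendix \ref{app:plane} requires. The derivation now goes through with $s_1=h_1e^\eta$, $s_2=h_2e^{-\eta}$ and $z_a=0$, taking $m\to\infty$ along the sequences used to prove \eqref{uniform}.

\section{Discussion}\label{sec:disc}

We derived the four regimes of the post-collision volume from Einstein's equations. In the first three, each healthy layer of the circuit corresponds to a range of rest frames in which both shocks are weak. In the fourth no such frame exists. The volume is then set by shear for $d\ge3$, and by the crossing of the fronts for $d=2$. For $d\ge3$, none of this depends on what happens to the sources.

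The last regime contains information that the epidemic model of \cite{HZ} does not. In AdS$_4$ the coefficient depends on the relative polarization of the shocks through $\cos2\vartheta$. It would be interesting to find this dependence in a boundary observable, such as the six-point functions of \cite{HSZ,HZ2}.

Our results have limits. Statements (b) and (c) come from compactness and give no rate of convergence, so we have not shown that the error in (b) is bounded. They do not cover the neighborhood of the sources or times $\Delta t$ of order one. For black branes we treated only shocks on the horizon, which probe the last two regimes. Finally, the Khan--Penrose solution ends on a curvature singularity, but convergence on compact sets does not prove that the full spacetime does.

\appendix

\section{Location of the shock fronts}\label{app:fronts}

\paragraph{End of the generators.} Let $X$ be the point \eqref{gen} with $U\le1/\kappa(\chi)$. It lies outside the timelike future of $\Sigma$ if, for all $y'$,
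\begin{equation}
\Phi(y')\equiv-X\cdot(0,2h(y'),y')=Uh(y')-Y\cdot y'\ge1\,.
\end{equation}
At fixed distance $\chi'$ from the source, $\Phi$ is smallest when $y'$ is on the ray from $y_1$ through $y$. There it equals
\begin{equation}
\phi(\chi')=Uh(\chi')+\big(1-U\kappa(\chi)\big)\cosh(\chi'-\chi)+U\,\frac{\kappa(\chi)-h(\chi)}{\cosh\chi}\cosh\chi'\,.
\end{equation}
We have $\phi(\chi)=1$ and
\begin{equation}
\frac{d}{d\chi'}\,\frac{\phi-1}{\cosh\chi'}=\frac{\big(1-U\kappa(\chi')\big)\sinh\chi'-\big(1-U\kappa(\chi)\big)\sinh\chi}{\cosh^2\chi'}\,.
\end{equation}
Since $\kappa$ is non-increasing, the right side has the sign of $\chi'-\chi$. Hence $\phi\ge1$. At $U=1/\kappa$ the vector $Y$ is parallel to $y_1$. The generator meets its rotated or reflected copies there and leaves the front.

\paragraph{Finite insertion times.} The embedding coordinates adapted to the black hole are
\begin{equation}
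(\mathsf U,\mathsf V,\mathsf Y)=\frac{\big(2u,\ 2v,\ (1-uv)\,x\big)}{1+uv}\,.
\end{equation}
A point lies before the singularity when $\mathsf Y$ is future timelike. Put $\bar u=e^{t_1}$, $\bar v=e^{t_2}$, $\xi_a=|x-x_a|$ and $b=|x_1-x_2|$. The shocks are the planes orthogonal to the null vectors
\begin{equation}
l=\frac{(-\bar u^2,\,1,\,-\bar u\,x_1)}{\mathcal N}\,,\qquad k=\frac{(1,\,-\bar v^2,\,-\bar v\,x_2)}{\mathcal N}\,,\qquad\mathcal N^2=1+2\bar u\bar v\cosh b+\bar u^2\bar v^2\,.
\end{equation}
The coordinates of the main text are defined by $X=Uk+Vl+Y$, with $Y$ orthogonal to $k$ and $l$. The triangle inequality gives $\bar u\bar v\,e^b\le e^{-\Delta t}$, so $\mathcal N=1+O(e^{-\Delta t})$.

A point $y=(\mathsf U,\mathsf V,r x)$ of $\Sigma$ satisfies $r^2=1-\mathsf U\mathsf V$ and
\begin{equation}
\mathsf U-\bar u^2\mathsf V=2\bar u\,r\cosh\xi_1\,,\qquad\mathsf V-\bar v^2\mathsf U=2\bar v\,r\cosh\xi_2\,.
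\end{equation}
So $\mathsf U=O(u_0)$ and $\mathsf V=O(v_0)$, together with their derivatives. It follows that $r$, the induced metric and $\cosh\chi_a=-y\cdot y_a$ equal $1$, $dx^2$ and $\cosh\xi_a$, up to relative errors $O(e^{-\Delta t})$.

Let $r_1$ be the value of $r$ at $y_1$. Along the generator \eqref{gen},
\begin{equation}
\mathsf Y=(1-U\kappa_1)\,r\,x+U\,\frac{\kappa_1-h_1}{\cosh\chi_1}\,r_1x_1-\frac{U\bar v\,x_2+V\bar u\,x_1}{\mathcal N}\,,
\end{equation}
and $0\le V\le3\kappa_1$. The vectors $e^{\xi_a}x-x_a$ are future causal. So $\mathsf Y$ is future timelike if $(1-U\kappa_1)r>Uv_0+Vu_0$. Since $Vu_0\le3e^{-t_{*1}}$, this proves \eqref{before}. On the other hand, for large $m$,
\begin{equation}
-\mathsf Y\cdot x\le1+2U\kappa_1-\tfrac38\,Uv_0\,.
\end{equation}
The right side is negative at $U=4/v_0$ if $\kappa_1\le v_0/32$, which proves \eqref{after}.

\section{Stability of the characteristic problem}\label{app:stab}

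Rendall's theorem concerns smooth data on two intersecting null hypersurfaces. The data are section metrics obeying the null Raychaudhuri equation, together with $g(\partial_U,\partial_V)$ and the torsion at the intersection. They determine a unique smooth vacuum solution in a future neighborhood of the intersection \cite{Ren}. See \cite{CP,MS} for general dimension and $\Lambda$. The proof reduces the problem to an ordinary Cauchy problem. We recall how this reduction gives the stability statement of the main text.

Let $g$ be the limiting solution, extended smoothly to the past of $N$, and use wave-map gauge with target $g$. On $N$, the constraints and the reduced Einstein equations become a hierarchy of ordinary differential equations along the generators. They determine the metric and all its transverse derivatives \cite{Ren,CP}. For the limiting data they have a solution near $K\cap N$, namely $g$. Hence they have solutions for nearby data, and these converge.

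Choose metrics $\bar g_j\to g$ with these Taylor coefficients on $N$. They solve the reduced equations up to errors that vanish to all orders on $N$ and tend to zero in its future. Extending the errors by zero to the past gives smooth sources. The correction to $\bar g_j$ obeys a quasilinear wave equation with this source, and with zero data on a spacelike surface in the past of $N$.

By ordinary Cauchy stability \cite[section 7.6]{HE}, the correction eventually exists near the compact set $K$ and tends to zero. By finite propagation speed it vanishes to the past of $N$, so the data are unchanged. The gauge vector obeys a homogeneous linear wave equation with zero characteristic data. It therefore vanishes, and the corrected metric solves Einstein's equations.

\section{Colliding plane waves}\label{app:plane}

\paragraph{Existence.} For $d\ge3$ the data \eqref{plane} develop into a metric
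\begin{equation}
ds^2=-e^M\,dU\,dV+q_{ij}(U,V)\,dy^idy^j\,.
\end{equation}
The area element $A=\sqrt{\det q}$ obeys $\partial_U\partial_VA=0$, so $A=A_1(U)+A_2(V)-1$. Here
\begin{equation}
A_1=(1-\hat s_1U)^{n-1}\big(1+(n-1)\hat s_1U\big)\,,
\end{equation}
and similarly for $A_2$. We only use that $A_a$ decreases from 1 to 0 in finite affine parameter if wave $a$ is present.

The solution is smooth on the whole region $D=\{A>0\}$. Indeed, $\hat q=A^{-2/n}q$ is a map into the complete symmetric space $SL(n)/SO(n)$, and it satisfies
\begin{equation}
\nabla_V\big(\sqrt A\,\partial_U\hat q\big)=-\frac{\partial_UA}{2A}\,\sqrt A\,\partial_V\hat q\,,
\end{equation}
together with the same equation with $U\leftrightarrow V$. The norms of the first derivatives obey linear integral inequalities. They are therefore bounded on every rectangle on which $A>0$. Higher derivatives obey linear equations, and $M$ follows by integration. Every point of $D$ has a compact past.

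\paragraph{Focusing.} A normal geodesic stays at fixed $y$, and $U,V$ increase along it. If both waves are present, $U$ and $V$ are bounded, so $A\to0$ as the geodesic leaves $D$. If only one is present, $M=0$ and the same is true. We show that this takes finite proper time.

The null Raychaudhuri equation gives $\nabla_U\nabla_UA\le\frac{n-1}n(\partial_UA)^2/A$, and similarly for $V$. The mixed derivative vanishes, and $\partial_UA,\partial_VA\le0$. Along the geodesic, therefore,
\begin{equation}
A''\le\frac{n-1}{n}\,\frac{(U'\partial_UA)^2+(V'\partial_VA)^2}{A}\le\frac{n-1}n\,\frac{A'^2}A\,.
\end{equation}
So $A^{1/n}$ is concave and decreasing, and it vanishes at a finite time.

If the geodesic meets a focal point earlier, it stops being maximal inside $D$. Otherwise we use the timelike Raychaudhuri equation. Keeping only the transverse directions gives $\theta'\le-\frac1n(A'/A)^2$. The integral of $|A'/A|$ diverges on a finite interval, so the integral of its square diverges too. Hence $\theta\to-\infty$.

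\paragraph{Volume in four dimensions.} For $d=3$ and $\hat s_a=1$, the limit is the Nutku--Halil solution \cite{NH}, with polarizations at angle $\vartheta$. Put $U=\sin\frac{p+w}2$ and $V=\sin\frac{p-w}2$. Its Ernst potential is $\cos\vartheta\sin p+i\sin\vartheta\sin w$, and
\begin{equation}
A=\cos p\cos w\,,\qquad e^M=\frac{\cos^2\vartheta\cos^2p+\sin^2\vartheta\cos^2w}{\sqrt{(1-U^2)(1-V^2)\,A}}\,.
\end{equation}
For $\vartheta=0$ this is the Khan--Penrose solution \cite{KP}. The volume per unit area is
\begin{equation}
C_3=\frac12\int_De^MA\,dU\,dV=\frac12\int_{0<w<p<\pi/2}\big(\cos^2\vartheta\cos^2p+\sin^2\vartheta\cos^2w\big)\sqrt{\cos p\cos w}\;dp\,dw\,.
\end{equation}
Let $G=\int_0^{\pi/2}\sqrt{\cos p}\,dp=\sqrt{2/\pi}\,\Gamma(3/4)^2$. Integration by parts gives
\begin{equation}
\int_w^{\pi/2}\cos^{5/2}p\,dp=-\frac25\cos^{3/2}w\,\sin w+\frac35\int_w^{\pi/2}\sqrt{\cos p}\,dp\,.
\end{equation}
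So the integral multiplying $\cos^2\vartheta$ is $\frac3{10}G^2-\frac2{15}$. The two integrals add up to $G\int_0^{\pi/2}\cos^{5/2}p\,dp=\frac35G^2$. Hence $C_3=\frac3{20}G^2-\frac1{15}\cos2\vartheta$, which is \eqref{Cd}.

\section{Geodesics in three dimensions}\label{app:3d}

\paragraph{The solution.} Parametrize $\Sigma$ by arc length $y$, with $y_1<y_2$. Let $Z_1,Z_2$ be the linear functions of $Y$ that restrict to $\sinh(y-y_1)$ and $\sinh(y_2-y)$ on $\Sigma$. A shift proportional to $e^{\pm y}$ is an isometry, so we can remove both shifts between the sources. What remains is AdS$_3$, cut and reglued along two disjoint half-planes:
\begin{equation}
\begin{aligned}
W_1&=\{U=0,\ Z_1\le0\}\,,&\qquad V&\to V+4\alpha_1Z_1\,,\\
W_2&=\{V=0,\ Z_2\le0\}\,,&\qquad U&\to U+4\alpha_2Z_2\,.
\end{aligned}
\end{equation}
This is the solution of \cite{HM}. The particles move along the edges of the half-planes, and $\tilde F$ is the globally hyperbolic development of $N$ within it.

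Both shifts are time advances. Every causal curve of the uncut AdS$_3$ therefore gives a causal curve of the same length in the glued spacetime: we insert a null segment at each crossing. It also follows that a maximal timelike curve cannot pass through a particle. Locally the cut can be placed on either side of the particle, and the curve would have to be straight in both charts. But these differ behind the shock by a null rotation, which fixes no timelike vector.

Define unit spacelike vectors $\mu_a$ by $\mu_1\cdot X=Z_1-\alpha_1U$ and $\mu_2\cdot X=Z_2-\alpha_2V$. Let $R_a$ be the reflection in the plane $\mu_a\cdot X=0$. Seen from the future side of the cuts, the two outer parts of $\Sigma$ are $R_1\{y'>y_1\}$ and $R_2\{y'<y_2\}$. For the point $Q=(e^\eta\sin\tau,\,e^{-\eta}\sin\tau,\,y\cos\tau)$ we find
\begin{equation}\label{mirror}
-Q\cdot R_ay'=\cos\tau\cosh(y-y')+2\sinh\chi_a'\,\sinh\chi_a\,(\cos\tau-s_a\sin\tau)\,.
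\end{equation}
For timelike separation, the left side is the cosine of the proper time from $R_ay'$ to $Q$.

\paragraph{Between the sources.} Let $y_1<y<y_2$. The geodesic $\C$ has $U,V>0$ and meets no cut, so $\C(\tau)=Q$ and $J=\sin\tau\cos\tau$. As soon as $s_a\tan\tau>1$, the choice $y'=y$ in \eqref{mirror} gives a longer curve. Thus $\cot\tm\ge\max(s_1,s_2)$.

Conversely, let $s_a\tan\tau<1$ for both $a$. By \eqref{mirror}, no geodesic of the uncut space from the three parts of $\Sigma$ is longer than $\C$, and only a compact part of $\Sigma$ reaches $Q$. This accounts for all curves whose last crossing of a cut lies on $N$, since such curves have zero length up to that crossing.

Suppose instead that the last crossing is beyond the end of a front, say on $W_2$ at $y'\ge y_2$. Just after the shift, the crossing point $X'$ has
\begin{equation}
U'>\frac{\sinh(y'-y_1)}{\alpha_1}-4\alpha_2\sinh(y'-y_2)\,.
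\end{equation}
At $Q$ we have $UV=\sin^2\tau$, $\alpha_1U<\cos\tau\sinh(y-y_1)$ and $\alpha_2V<\cos\tau\sinh(y_2-y)$. Hence
\begin{equation}
\begin{aligned}
-Q\cdot X'&=\tfrac12VU'+\cos\tau\cosh(y'-y)\\
&>\frac{\sin^2\tau}{2\cos\tau}+\cos\tau\cosh(2y_2-y-y')\ \ge\ \frac{1+\cos^2\tau}{2\cos\tau}\ \ge\ 1\,.
\end{aligned}
\end{equation}
So $X'$ is spacelike separated from $Q$, and no such curve exists. It follows that $Q\in\tilde F$ and that $\C$ is maximal. This proves $\cot\tm=\max(s_1,s_2)$.

\paragraph{General position.} Now let $y$ be any point with $\chi_a\ge m_0$, and let $s=\max(s_1,s_2)$ be large. Use the chart in which both shifts vanish near $y$, and choose the signs of $Z_a$ to be positive at $y$. Near $y$ the fronts are the planes $V=0$ and $U=0$. Each ends on a crease $\mu_a\cdot X=0$, where it meets its mirror image under $R_a$. Formula \eqref{mirror} still holds in this chart.

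The past of $Q$ meets the plane $V=0$ in the region $\cos\tau\cosh(y-y')+\frac12U'e^{-\eta}\sin\tau\le1$, and similarly for $U=0$. For small $\tau$ this region has $|y-y'|=O(\tau)$ and extends to $U'=2e^\eta\tan(\tau/2)$. So the past first touches a crease at a time $\tau_1=(1+O(1/s))/s$. We may take it to be the crease of $N_U$, in which case $s_1=s\,(1+O(1/s))$. Until $\tau_1$ the past of $\C$ is a piece of empty AdS$_3$, and $\C$ is maximal.

At first contact, the null segment from the crease to $\C(\tau_1)$ is orthogonal to the crease. It does not lie in $V=0$, so it continues a generator of the mirror front. That generator starts at $P=R_1y'\in\Sigma$, with $|y-y'|=O(1/s)$. No particle has entered the past of $\C(\tau)$ for $\tau<\tau_1$, so a particle can meet this null geodesic only by coinciding with it. In that case $\C$ hits the particle and $\tm=\tau_1$. Otherwise the null geodesic has a neighborhood described by our chart.

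While $\C$ remains maximal, let $\psi(\tau)$ be the cosine of the longest proper time from $P$ to $\C(\tau)$. Let $\hat\psi(\tau)$ be the right side of \eqref{mirror} for $a=1$. Both equal 1 at $\tau_1$. Just after $\tau_1$ the geodesics of the chart are actual geodesics, so $\psi\le\hat\psi$ there.

We now use the usual triangle comparison argument \cite{Har}. A longest geodesic from $P$ to $\C(\tau)$ avoids the particles, so it has a neighborhood isometric to part of AdS$_3$. Nearby geodesics provide an upper bound on $\psi$ that touches it at $\tau$ and solves the oscillator equation. Hence $\psi''+\psi\le0$ in the sense of distributions. Since $\hat\psi''+\hat\psi=0$, the ratio $(\psi-\hat\psi)/\sin(\tau-\tau_1)$ is non-increasing. So $\psi\le\hat\psi$ for as long as $\C$ is maximal.

Maximality also requires $\psi\ge\cos\tau$. By \eqref{mirror}, the two inequalities give $s_1\tan\tau\le1+O(s^{-2})$. Together with $\tm\ge\tau_1$ and $J=\sin\tau\cos\tau$, this proves \eqref{cut3d}.

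\end{document}
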